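\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\psmod}[1]{\,(\textup{mod}\,{#1})}

\begin{document}
\title[The prime power conjecture for almost all orders]{The prime power conjecture for almost all orders of planes with a large abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

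\begin{abstract}
The prime power conjecture asserts that every finite projective plane has prime power order. Peluse proved an asymptotic form of it for planes with a transitive cyclic group. We prove the asymptotic form for all planes of order $n$ with an abelian collineation group of order greater than $(n^2+n+1)/2$: the number of such $n\le x$ is
\[\pi(x)+O\left(\frac{x}{(\log x)^{3/2}}\right).\]
This covers the three classes of Dembowski and Piper described by planar, affine and neo-difference sets, where the conjecture is open. The asymptotic formula is new for the last two classes. For the first, it improves the relative error in Peluse's theorem from a function of the fifth iterated logarithm to $(\log x)^{-1/2}$. The main step determines the factorization of the group order for all but $O(x^{1-c})$ composite orders $n\le x$.
\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}
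Every known finite projective plane has prime power order, and the prime power conjecture states that there are no others. Most progress concerns planes with a large group of symmetries. Call a collineation group of a plane of order $n$ \emph{large} if it has more than $(n^2+n+1)/2$ elements. Dembowski and Piper \cite{DP67} showed that a large abelian group belongs to one of eight classes; see \cite{GJ03a} for a survey. The conjecture was proved for abelian groups of order $n^2$ by Blokhuis, Jungnickel and Schmidt \cite{BJS02}, and for those of order $n(n-1)$ by Jungnickel and de Resmini \cite{JR02}. In the latter case Low and Schmidt \cite{LS26} have recently shown that the plane is Desarguesian. Two further classes can occur only when $n$ is a square.

The three remaining classes have a common description. Put
\[\Phi_0(X)=X^2+X+1,\qquad\Phi_1(X)=X^2-1,\qquad\Phi_3(X)=(X-1)^2.\]
Let $r\in\{0,1,3\}$ and $n\ge2$. Let $G$ be an abelian group of order $\Phi_r(n)$, and let $U_1,\dots,U_r$ be subgroups of order $n-1$, any two of which intersect trivially. We call $D\subseteq G$ a \emph{difference set of type $r$ and order $n$} if $|D|=n+1-r$ and
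\begin{equation}\label{eq:def}
DD^{(-1)}=n+G-\sum_{i=1}^{r}U_i
\end{equation}
in the group ring $\Z[G]$, where $D^{(t)}=\{d^t\colon d\in D\}$. Thus the quotients of distinct elements of $D$ are all different, and they are exactly the nonidentity elements lying in no $U_i$.

Sets of types $0$, $1$ and $3$ are known as \emph{planar}, \emph{affine} and \emph{neo-difference sets}. Examples of every prime power order are due to Singer \cite{Sin38}, Bose \cite{Bos42} and Hughes \cite{Hug55}, respectively. The question of whether other orders occur goes back to Hall \cite{Hal47}, Hoffman \cite{Hof52} and Hughes \cite{Hug55}, and it is open for all three types. Let $\Nn_r$ be the set of orders of difference sets of type $r$, and let
\[R_r(x)=\#\{n\in\Nn_r\colon n\le x,\ n\text{ is not a prime power}\}.\]

The classical results exclude small orders and orders of special shape. For example, Gordon \cite{Gor94} verified that $R_0(2\cdot10^6)=0$, and Arasu and Jungnickel \cite{AJ89} proved that an even $n\in\Nn_1$ is $2$, $4$ or a multiple of $8$. Peluse \cite{Pel21} was the first to show that counterexamples in cyclic groups of type $0$ are rarer than primes. Below, $\log_k$ denotes the $k$-fold iterated logarithm.

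\begin{thmx}[Peluse]\label{thmx:Pel}
There is a constant $C>0$ such that, for large $x$, the number of $n\le x$ which are not prime powers and for which $\Z/(n^2+n+1)\Z$ contains a planar difference set is
\[\ll\frac{x}{\log x}\exp\left(-C\frac{\log_5x}{\log_6x}\right).\]
\end{thmx}

We know of no analogue of Theorem \ref{thmx:Pel} for types $1$ and $3$. Our main result supplies both, and saves a power of $\log x$ in all three cases.

\begin{thm}\label{thm:main}
For $x\ge16$ we have
\[R_0(x)\ll\frac{x}{(\log x)^{3/2}},\qquad R_1(x)\ll\frac{x}{(\log x)^{5/2}},\qquad R_3(x)\ll\frac{x(\log\log x)^5}{(\log x)^2}.\]
In particular, $\#(\Nn_r\cap[1,x])\sim x/\log x$ for each $r\in\{0,1,3\}$.
\end{thm}

The conjecture itself, which predicts that $R_r(x)=0$, remains open. Its asymptotic form now follows for every large abelian group.

\begin{cor}\label{cor:planes}
The number of $n\le x$ for which some projective plane of order $n$ has a large abelian collineation group is $\pi(x)+O(x/(\log x)^{3/2})$.
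\end{cor}
\begin{proof}
All prime powers occur by \cite{Sin38}, and $O(\sqrt x)$ of those up to $x$ are composite. Conversely, let $G$ be a large abelian group of a plane of order $n$, and apply the classification in \cite{DP67} with its usual labels. In classes (b), (c) and (f) we have $|G|\in\{n^2,n(n-1)\}$, so $n$ is a prime power by \cite{BJS02,JR02}. In classes (e) and (h), $n$ is a square. In classes (a), (d) and (g), the group contains a difference set of order $n$ and type $0$, $1$ or $3$, respectively \cite{Bru55,GS75,GJ03b}. Now apply Theorem \ref{thm:main}.
\end{proof}

We deduce Theorem \ref{thm:main} from the following statement about the anatomy of $\Phi_r(n)$, in which the exceptional set is smaller by a power of $x$.

\begin{thm}\label{thm:anatomy}
There is an absolute constant $c>0$ with the following property. Let $r\in\{0,1,3\}$. For all but $O(x^{1-c})$ composite $n\in\Nn_r\cap(x/2,x]$, there is an integer $m$ with $0\le m\le x^{1/5}+1$ such that $f(n)/f(m)$ is a prime for every monic irreducible factor $f$ of $\Phi_r$. If $r\ne0$, then moreover $m\ge2$, and there is a difference set $D_0$ of type $r$ and order $m$ such that $D_0^{(p)}=D_0$ for every prime $p\mid n$.
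\end{thm}

Here is the idea. Every prime $p\mid n$ acts on the plane as a multiplier, and the points fixed by a nontrivial power of $p$ form a small configuration. Hence a good proportion of the prime factors of $|G|$, counted logarithmically, see a good part of the order $e$ of this action. If $e$ is small, there are too few such primes. If $e$ is large, then the prime factors outside one small subplane share a large divisor of their predecessors, and there is rarely more than one of them for each factor $f$. This is carried out in Sections \ref{S:mult}--\ref{S:anatomy}.

In Section \ref{S:sieve} we sift the remaining $n$ by means of power residue conditions on their prime factors. For type $0$, the use of Mann's theorem and quartic reciprocity in a sieve is due to Peluse \cite{Pel21}. We replace her counts of points on hyperboloids by Theorem \ref{thm:anatomy} and a count in $\SL_2(\Z)$.

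The letters $p,q,\ell,w,P$ denote primes, and $\ord_w(p)$ is the multiplicative order of $p$ modulo $w$. Implied constants are absolute unless stated otherwise, and $x$ is always sufficiently large.

\medskip
\section{Multipliers and their fixed points}\label{S:mult}
The facts in this section are classical or are close variants of classical facts. We include proofs so as to treat the three types together.

Let $D\subseteq G$ have type $r$ and order $n$. An integer $t$ coprime to $|G|$ acts on subgroups and quotients of $G$ by $a\mapsto a^t$. For such a group $A$ we write $A_t=\{a\in A\colon a^t=a\}$. Put
\[H=\begin{cases}G,&r=0,\\ G/U_1,&r\ne0,\end{cases}\qquad f_0(X)=X^2+X+1,\quad f_1(X)=X+1,\quad f_3(X)=X-1,\]
so that $|H|=f_r(n)$. By \eqref{eq:def}, $D$ injects into each $G/U_i$, and its image omits exactly one element $c_i$. If $r=3$, then $G=U_i\times U_j$ for $i\ne j$, and so each $U_i$ is isomorphic to $H$.

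Since $\gcd(|D|,|G|)=1$, we may translate $D$ so that the product of its elements is $1$. We then call $D$ \emph{normalized}. The next lemma is the multiplier theorem of Hall, Bruck, Hoffman, Elliott--Butson and Hughes \cite{Hal47,Bru55,Hof52,EB66,Hug55}.

\begin{lem}\label{lem:mult}
If $D$ is normalized and $n\ge7$, then $D^{(p)}=D$ for every $p\mid n$.
\end{lem}
\begin{proof}
Put $S=G-\sum_iU_i$ and $W=D^{(p)}D^{(-1)}-S$, and let $\chi$ be a character of $G$. If $\chi$ is trivial, then $\chi(W)=n$.

Suppose that $\chi$ is nontrivial, but trivial on some $U_i$. This $i$ is unique, and $\chi(D)=-\chi(c_i)$. As $D$ is normalized, $c_i$ is the product of all elements of $G/U_i$, so $c_i^2=1$. Since $p\nmid|G|$, we also have $c_i^p=c_i$. Hence $\chi(W)=1+(n-1)=n$.

For all other $\chi$ we have $\chi(S)=0$ and $|\chi(D)|^2=|\chi(D^{(p)})|^2=n$. Therefore $|\chi(W)|=n$ and $\chi(W)\equiv\chi(D)^{p-1}n\equiv0\psmod p$.

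By Fourier inversion, the coefficients of $W$ are multiples of $p$. They are at least $-1$, hence nonnegative, and their sum is $n$. So every character of the last kind is constant on the support of $W$. For $n\ge7$ these characters make up more than half of the dual group, and thus generate it. It follows that $W=ng$ for some $g\in G$. The coefficient of $g$ in $D^{(p)}D^{(-1)}$ is then at least $n+1-r=|D|$, which gives $D^{(p)}=gD$. Taking products yields $g^{|D|}=1$, so $g=1$.
\end{proof}

Part (b) of the following lemma is Bruck's bound for the order of a subplane. Part (c) underlies Mann's theorem \cite{Man52}. For (d) and sharper forms of it, see \cite{Hir09} and the references there.

\begin{lem}\label{lem:fix}
Let $t$ be coprime to $|G|$, and suppose that $D^{(t)}=D$. Put $F=G_t$, and define $m$ by $|D\cap F|=m+1-r$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item We have $|H_t|=f_r(m)$. If $m\ge2$, then $|F|=\Phi_r(m)$, each $F\cap U_i$ has order $m-1$, and $D\cap F$ is a difference set of type $r$ and order $m$ in $F$.
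\item If $H_t\ne H$, then $m^2\le n$.
\item If $r=0$ and $t$ acts on $G$ with order $2$, then $n$ is a square.
\item If $r=1$, $D^{(n)}=D$, and $t$ acts trivially on $U_1$, then $t^2$ acts trivially on $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $d/d'\in F$ with distinct $d,d'\in D$. Then $d^t/d'^t=d/d'$, so $d,d'\in F$ by uniqueness. Consequently, the quotients of distinct elements of $D\cap F$ are exactly the nonidentity elements of $F$ lying in no $U_i$.

(a) For $r=0$ this gives $|F|=1+(m+1)m$. For $r\ne0$, the bijection $D\to H\setminus\{c_1\}$ commutes with $t$, and $c_1$ is fixed. So $|H_t|=|D\cap F|+1=f_r(m)$.

Let $r=1$ and $m\ge2$. The image of $F$ in $H_t$ is a subgroup containing at least $m$ of the $m+1$ elements, so it is all of $H_t$. Then $m|F\cap U_1|=|F\setminus U_1|=m(m-1)$, as required. If $r=3$, then $F=(F\cap U_i)\times(F\cap U_j)$ for $i\ne j$, and $|F\cap U_i|=|H_t|=m-1$.

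(b) Since $m\ge-1$, we may assume that $2\le m<n$. The $n-m$ elements of $D\setminus F$ lie in distinct nontrivial cosets of $F$. None lies in $FU_i$, since an element of $D$ is fixed as soon as its image in $G/U_i$ is fixed. For $r=0,1,3$, the number of available cosets is, respectively,
\[\frac{(n-m)(n+m+1)}{m^2+m+1},\qquad\frac{(n-m)(n-1)}{m^2-1},\qquad\frac{(n-m)(n-2m+1)}{(m-1)^2}.\]
In each case this is at least $n-m$ only if $m^2\le n$.

(c) As $|G|$ is odd, $G=F\times F'$, where $t$ inverts $F'$. If $1\ne d/d'\in F'$ with $d,d'\in D$, then $d/d'=d'^t/d^t$, so $d'=d^t$. Hence $d\mapsto d/d^t$ is a bijection from $D\setminus F$ to $F'\setminus\{1\}$. This gives $f_0(n)=f_0(m)(n-m+1)$, which simplifies to $n=m^2$.

(d) For $d\in D$ we have $d^{n+1}\in U_1$, so $d^{tn}/d^n=d/d^t$. By uniqueness, $d^t\in\{d,d^n\}$. In both cases $d^{t^2}=d$, and $D$ generates $G$.
\end{proof}

\medskip
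\section{Multipliers of small order}\label{S:small}
From now on we put
\[E=x^{1/100},\qquad Y=x^{1/1000},\qquad Z=x^{1/15}.\]
We call a set of integers $n\in(x/2,x]$ \emph{negligible} if it has $O(x^{1-c})$ elements for some absolute $c>0$. We shall freely use three standard bounds. An integer $d\le x^{O(1)}$ has $x^{o(1)}$ divisors. The polynomial $f_r$ has $O(2^{\omega(d)})$ roots modulo $d$, where $\omega(d)$ is the number of distinct prime factors of $d$. Finally, $O(x/\sqrt T)$ integers up to $x$ have squarefull part exceeding $T$.

We first show that many prime factors of $|H|$ detect a power of the order of a multiplier.

\begin{lem}\label{lem:weight}
Let $D\subseteq G$ have type $r$ and sufficiently large order $n$. Suppose that $p\nmid|G|$ and $D^{(p)}=D$, and let $e$ be the order of the action of $p$ on $H$. Then $|H|$ has a divisor of size at least $|H|^{1/3}$, each prime factor $w$ of which satisfies at least one of the following:
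\[\textup{(i)}\ \ \ord_w(p)\ge e^{1/10};\qquad\qquad\textup{(ii)}\ \ w\mid e\ \text{ and }\ w^2\mid|H|.\]
\end{lem}
\begin{proof}
We may assume that $e>1$. Let $w$ run over the prime factors of $|H|$ that fail both conditions. Write $j_w=\ord_w(p)$, and let $H(w)$ be the Sylow $w$-subgroup of $H$. The order of $p$ on $H(w)$ divides $e$, and it is $j_w$ times a power of $w$. Since (ii) fails, it equals $j_w$.

For each $\ell\mid e$, Lemma \ref{lem:fix} shows that $p^{e/\ell}$ fixes at most $|H|^{3/5}$ elements of $H$. It fixes $H(w)$ whenever $\ell\mid e/j_w$. Hence
\[\frac9{10}\log e\sum_w\log|H(w)|\le\sum_w\log|H(w)|\log\frac e{j_w}\le\sum_{\ell^a\parallel e}\log\ell^a\sum_{w\colon\ell\mid e/j_w}\log|H(w)|\le\frac35\log e\log|H|.\]
So $\prod_w|H(w)|\le|H|^{2/3}$, and the complementary divisor has the required property.
\end{proof}

The next count is in the spirit of Erd\H{o}s's work on pseudoprimes \cite{Erd56}. The lower bound on the orders is what makes a power saving possible. Define
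\[\Pp(p,e)=\{w\colon w\mid e\}\cup\{w\ne p\colon\ord_w(p)\mid e,\ \ord_w(p)\ge e^{1/10}\}.\]

\begin{lem}\label{lem:small}
The set of $n\in(x/2,x]$ with the following property is negligible: for some prime $p\mid n$ with $p\le\sqrt x$ and some $e\le E$, the integer $f_r(n)$ has a divisor exceeding $Z$ which is composed of primes in $\Pp(p,e)$.
\end{lem}
\begin{proof}
Fix $p$ and $e$, and write $L=\log x$. The primes $w$ with $\ord_w(p)=j$ divide $p^j-1$, so there are at most $jL$ of them. They are $1\psmod j$, so the $i$th smallest exceeds $ij$. Thus $\#\Pp(p,e)\ll EL$. Writing $\tau$ for the divisor function, we also have
\[\sum_{w\in\Pp(p,e)}w^{-2/3}\ll\omega(e)^{1/3}+\sum_{\substack{j\mid e\\j\ge e^{1/10}}}\sum_{i\le jL}(ij)^{-2/3}\ll L^{1/3}\left(1+\tau(e)e^{-1/30}\right)\ll L^{1/3}.\]
By Rankin's trick, at most $Z^{2/3}\exp(O(L^{1/3}))$ integers up to $Z$ are composed of these primes.

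If $n$ has the stated property, then $f_r(n)$ has a divisor $d=d'w>Z$, where $d'\le Z$ is such an integer and $w\in\Pp(p,e)$. There are at most $x^{o(1)}EZ^{2/3}$ choices for $d$. We have $d\le f_r(x)$, and $p\nmid d$ because $f_r(n)\equiv\pm1\psmod p$. For each $d$, the number of $n\le x$ with $p\mid n$ and $d\mid f_r(n)$ is therefore at most
\[x^{o(1)}\left(\frac x{pd}+1\right)\le\frac{x^{1+o(1)}}{pZ}.\]
Summing over $d$, $e$ and $p$ gives the bound $x^{1+o(1)}E^2Z^{-1/3}=x^{1-1/450+o(1)}$.
\end{proof}

We also need two estimates involving Euler's function $\varphi$. The case $h=1$ of part (a) is contained in the work of Erd\H{o}s, Luca and Pomerance \cite{ELP08} on $\gcd(k,\varphi(k))$.

\begin{lem}\label{lem:gcd}
The following sets of $n\in(x/2,x]$ are negligible:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item those with $\gcd(n-h,\varphi(n-1))>E/2$ for some $h\in\{0,1\}$;
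\item those with $n-1=kP$ for some prime $P$ such that $\gcd(P-1,\varphi(k))>Y$.
\end{enumerate}
\end{lem}
\begin{proof}
The set in (b) has size at most $\sum_{k\le x}\sum_{g\mid\varphi(k),\,g>Y}x/(kg)\le x^{1+o(1)}/Y$.

For (a), put $k=n-1=sk_0$, where $s$ is the squarefull part of $k$. We may assume that $s\le E^{1/4}$.

Let $h=1$. Since $\gcd(k,\varphi(k))\le s^2\gcd(k_0,\varphi(k_0))$, the number $g=\gcd(k_0,\varphi(k_0))$ exceeds $E^{1/2}/2$. For each $\ell\mid g$, choose a prime $\ell^+\mid k_0$ with $\ell\mid\ell^+-1$. Working down from the largest prime, color the prime factors of $k_0$ with two colors so that $\ell$ and $\ell^+$ always differ. One color class contributes a divisor $g'\ge\sqrt g$ of $g$. If $d$ is the product of the other class, then $g'\mid\varphi(d)$ and $dg'\mid k$. The number of such $k$ is at most
\[\sum_{d\le x}\ \sum_{g'\mid\varphi(d),\ g'>E^{1/4}/2}\frac x{dg'}\le x^{1+o(1)}E^{-1/4}.\]

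Let $h=0$. Write $k=d_1d_2$ with coprime factors, each of which is a prime or is at most $x^{2/3}$. To do this, split off a prime factor exceeding $x^{1/3}$ if there is one, and otherwise collect prime power factors greedily. For one factor $d$, the number $g'=\gcd(k+1,\varphi(d))$ exceeds $\sqrt{E/2}$.

If $d\le x^{2/3}$, then, as $\gcd(d,g')=1$, each pair $(d,g')$ gives at most $x/(dg')+1$ values of $k$. If $d$ is prime, then $k'=k/d$ satisfies $g'\mid k'+1$, and each pair $(k',g')$ gives at most $x/(k'g')$ values of $d$. The total is at most $x^{1+o(1)}E^{-1/2}+x^{2/3+o(1)}$.
\end{proof}

\medskip
\section{The anatomy of the group order: Proof of Theorem \ref{thm:anatomy}}\label{S:anatomy}
For each composite $n\in\Nn_r\cap(x/2,x]$, fix a normalized difference set $D\subseteq G$ of type $r$ and order $n$. Let $p\le\sqrt x$ be the least prime factor of $n$, and let $e$ be its order on $H$. We discard the sets in Lemmas \ref{lem:small} and \ref{lem:gcd}. The divisor produced by Lemma \ref{lem:weight} exceeds $Z$ and is composed of primes in $\Pp(p,e)$. Hence
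\[e>E=Y^{10}.\]

Whenever $m\ge2$ arises from a power $t$ of $p$ as in Lemma \ref{lem:fix}, the set $D_0=D\cap G_t$ is invariant under every prime factor of $n$, by Lemma \ref{lem:mult}. This will give the last assertion of the theorem.

\subsection*{Types $0$ and $1$}
Suppose that some power of $p$ fixes a proper subgroup of $H$ of order greater than $Y$. By Lemma \ref{lem:fix}, there is an $m$ with $\sqrt Y\ll m\le\sqrt x$ such that $f(m)\mid f(n)$ for each irreducible factor $f$ of $\Phi_r$. This confines $n$ to $x^{o(1)}$ residue classes modulo $m^2+m+1$ if $r=0$, and to one class modulo $\lcm(m-1,m+1)$ if $r=1$. Summing over $m$ shows that there are at most $x^{1+o(1)}Y^{-1/2}$ such $n$. We discard them.

Let $B$ be the set of elements of $H$ whose orbit under $p$ has length less than $e$. An orbit of length $j<e$ lies in the proper subgroup $H_{p^j}$, so $j\le Y$. The product of two elements of $B$ therefore has orbit length at most $Y^2<e$, which shows that $B$ is a subgroup.

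Let $j$ be the orbit length of an element of maximal order in $B$, and put
\[t=p^j,\qquad k=e/j>Y^9.\]
Then $t$ fixes $B$ pointwise, and by the definition of $B$,
\begin{equation}\label{eq:semireg}
H_{t^i}=B\qquad(0<i<k).
\end{equation}
Let $m$ correspond to $t$ as in Lemma \ref{lem:fix}, so that $f_r(m)=|B|\le Y$. The set $D\setminus B$ for $r=0$, and the set $H\setminus B$ for $r=1$, has $n-m$ elements and is a union of orbits of length $e$. Hence
\[k\mid e\mid n-m.\]

If $r=1$, then $p^{\varphi(n-1)}$ acts trivially on $U_1$, so $e\mid2\varphi(n-1)$ by Lemma \ref{lem:fix}(d). Thus $\gcd(n-m,\varphi(n-1))>E/2$. Having discarded the set in Lemma \ref{lem:gcd}(a), we conclude that $m\ge2$ when $r=1$.

Let $f$ be an irreducible factor of $\Phi_r$. Take $A=H$ if $f=f_r$, and take $A=U_1$ if $r=1$ and $f(X)=X-1$. By \eqref{eq:semireg} and Lemma \ref{lem:fix}(a), we have $|A|=f(n)$ and $|A_t|=f(m)$, the power $t^k$ acts trivially on $A$, and $A_{t^i}=A_t$ for $0<i<k$. So every orbit of $t$ on $A\setminus A_t$ has length $k$.

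Let $w\mid f(n)/f(m)$, and choose $a\in A\setminus A_t$ of order $w^i$ for some $i$. Then $k$ is the order of $t$ modulo $w^i$. If $w\mid f(m)$, then $w\le Y$ and $t\equiv1\psmod w$, so $k$ is a power of $w$ dividing $f(n)$. In that case $f(n)$ is divisible by the least power of $w$ exceeding $Y^9$. This happens for $O(x/Y^8)$ values of $n$, which we discard. If $w\nmid f(m)$, we may take $i=1$, and then $w\equiv1\psmod k$.

Thus $f(n)/f(m)$ is a product of primes congruent to $1$ modulo $k$. If it is composite, then
\begin{equation}\label{eq:comp}
f(n)=f(m)uu',\qquad 1<u\le u',\qquad u\equiv u'\equiv1\psmod k.
\end{equation}
There are $O(Y)$ possible values of $m$, and $k>Y^9$. It therefore suffices to show that, for given $m$ and $k$, at most $x^{1+o(1)}k^{-3/2}$ integers $n\equiv m\psmod k$ in $(x/2,x]$ satisfy \eqref{eq:comp}.

For $r=1$ this is immediate, since there are $O(xk^{-2}\log x)$ pairs $(u,u')$.

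Let $r=0$. The solutions with $u\le x/\sqrt k$ number at most
\[x^{o(1)}\sum_{\substack{1<u\le x/\sqrt k\\u\equiv1\psmod k}}\left(\frac x{ku}+1\right)\le x^{1+o(1)}k^{-3/2}.\]
For the others we have $f(m)u'\ll x\sqrt k$. Put $v_0=f(m)$, $\mu=2m+1$ and $K=n-m$. Since $f(n)=v_0+\mu K+K^2$, equation \eqref{eq:comp} allows us to define
\[J=v_0(u+u'-2)-\mu K=K^2-v_0(u-1)(u'-1).\]
The first expression gives $J\ll x\sqrt k$, because $|\mu|\ll\sqrt Y$. The second gives $k^2\mid J$. Using both expressions and the identity $\mu^2+3=4v_0$, we obtain
\[(3K-\mu J)^2+3v_0^2(u-u')^2=4v_0J(J+3).\]
As $K\ne0$, we have $J\ne0$. So there are $O(xk^{-3/2})$ possible values of $J$. For each of them, the right side has $x^{o(1)}$ representations by the form $X_1^2+3X_2^2$, and each representation determines $K$. This proves the required bound.

If $m=-1$, which can happen only for $r=0$, we replace $m$ by $0$ without changing $f_0(m)$. Theorem \ref{thm:anatomy} follows for $r=0,1$.

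\subsection*{Type $3$}
We further discard those $n$ for which the squarefull part of $n-1$ exceeds $x^{1/20}$. We make two observations.

First, let $t$ be a power of $p$, possibly $1$, such that $|H_t|>x^{1/5}$. Then $|H_t|$ has a prime factor $P$ with $\ord_P(p)>Y$. To see this, apply Lemma \ref{lem:weight} to the difference set $D\cap G_t$, and let $e_0$ be the order of $p$ that appears there. We obtain a divisor of $|H_t|$, and hence of $n-1$, which exceeds $Z$ and is composed of primes in $\Pp(p,e_0)$. Since $n$ is not in the set of Lemma \ref{lem:small}, we have $e_0>E$. As the squarefull part of $n-1$ is less than $Z$, some prime factor $P$ of this divisor fails (ii). It satisfies (i), so $\ord_P(p)>E^{1/10}=Y$.

Second, let $P$ be any prime factor of $n-1$ with $\ord_P(p)>Y$, and write $n-1=kP$. Since $n$ is not in the set of Lemma \ref{lem:gcd}(b), we have $\gcd(P-1,\varphi(k))\le Y$. Therefore $P\nmid k$ and $\ord_P(p)\nmid\varphi(k)$. It follows that $t=p^{\varphi(k)}$ fixes precisely the subgroup of $H$ of order $k$. Lemma \ref{lem:fix} now gives $k=m-1$ with $2\le m\le\sqrt n$. In particular, $P\ge\sqrt n+1$.

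The first observation, with $t=1$, provides such a prime $P$. Thus $n-1=(m-1)P$, with $m$ arising from a power of $p$. If $m-1>x^{1/5}$, the first observation would provide a prime $P'\mid m-1$ with $\ord_{P'}(p)>Y$. The second would then give $P'\ge\sqrt n+1>m-1$, which is impossible. So $m\le x^{1/5}+1$, and the proof of Theorem \ref{thm:anatomy} is complete.\qed

\medskip
\section{Sifting by power residues: Proof of Theorem \ref{thm:main}}\label{S:sieve}
Put $z=x^{1/100}$. We use the upper bound sieve in the following standard form \cite[Chapter 6]{FI10}. Let $\Aa$ be a finite set, let $\Ll$ be a set of primes, and let $\Aa_\ell\subseteq\Aa$ for $\ell\in\Ll$. Suppose that $\sqrt x\le X\ll x$ and that
\[\#\bigcap_{\ell\mid d}\Aa_\ell=g(d)X+O\big(d^CX^{1-\theta}\big)\]
for all squarefree $d$ composed of primes in $\Ll$, the intersection being $\Aa$ when $d=1$. Here $C,\theta>0$ are constants, and $g$ is multiplicative with $0\le g(\ell)\le\min\{C/\ell,1/2\}$. Then
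\begin{equation}\label{eq:sieve}
\#\Big(\Aa\setminus\bigcup_{\ell\in\Ll,\ \ell\le z}\Aa_\ell\Big)\ll_{C,\theta}X\exp\Big(-\sum_{\ell\in\Ll,\ \ell\le z}g(\ell)\Big).
\end{equation}
In each application we omit from $\Ll$ the primes below a suitable absolute constant.

\begin{lem}\label{lem:real}
Let $r\in\{0,1\}$, $1\le Q\le\sqrt x$ and $a\in\Z$. Let $\chi$ be a real nonprincipal character whose modulus divides $4Q$. Consider the integers $n\le x$ with $n\equiv a\psmod Q$ such that, for every $\ell\le z$ not dividing $2Q$, we have $\ell\nmid\Phi_r(n)$, and also $\ell\nmid n$ if $\chi(\ell)=-1$. Their number is
\[\ll\frac{x\log3Q}{Q(\log x)^{r+3/2}}.\]
\end{lem}
\begin{proof}
Apply \eqref{eq:sieve} with $X=x/Q$ and $\ell g(\ell)=\rho(\ell)+(1-\chi(\ell))/2$, where $\rho(\ell)$ is the number of roots of $\Phi_r$ modulo $\ell$. We have
\[\sum_{\ell\le z}\frac{\rho(\ell)}\ell=(r+1)\log\log x+O(1)\]
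and
\[\sum_{\ell\le z}\frac{\chi(\ell)}\ell=\log L\Big(1+\frac1{\log z},\chi\Big)+O(1)\le\log\log3Q+O(1).\]
Omitting the primes that divide $Q$ costs a factor $\ll(Q/\varphi(Q))^3\ll(\log3Q)^{1/2}$.
\end{proof}

For $k\in\{3,4\}$ and $\ell\ge5$, let $\zeta_k=e^{2\pi i/k}$, and let $\psi_\ell=(\cdot/\ell)_k$ be the $k$th power residue symbol in $\Z[\zeta_k]$. Write $N$ for the norm, and let $T_\ell$ be the group of elements of norm $1$ in $\Z[\zeta_k]/(\ell)$.

\begin{lem}\label{lem:torus}
The group $T_\ell$ has order $\ell\pm1$. Its image under $\psi_\ell$ is the group of cube roots of unity if $k=3$, and is $\{\pm1\}$ if $k=4$.
\end{lem}
\begin{proof}
If $\ell$ is inert, then $T_\ell$ is cyclic of order $\ell+1$, and $k\mid\ell+1$. For $\alpha\in T_\ell$ we have $\psi_\ell(\alpha)\equiv(\alpha^{(\ell+1)/k})^{-2}\psmod\ell$.

If $\ell=\lambda\bar\lambda$ splits, then reduction modulo $\lambda$ identifies $T_\ell$ with $\F_\ell^\times$. Since $\bar\alpha\equiv\alpha^{-1}\psmod\ell$ for $\alpha\in T_\ell$, we have $\psi_\ell(\alpha)=(\alpha/\lambda)_k^2$.

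In both cases the image consists of the squares of the $k$th roots of unity.
\end{proof}

By dyadic summation, it suffices to count the nonsquare composite $n\in\Nn_r\cap(x/2,x]$ that satisfy the conclusion of Theorem \ref{thm:anatomy}. The primes $f(n)/f(m)$ in that theorem exceed $\sqrt x$. For the cubic and quartic reciprocity laws we refer to \cite[Chapter 9]{IR90}.

\subsection*{Affine difference sets}
Suppose first that $m\ge3$, and put $Q=m^2-1$. The residues $t\in(\Z/Q\Z)^\times$ with $D_0^{(t)}=D_0$ form a subgroup containing every prime factor of $n$. This subgroup does not contain $-1$. Otherwise, the equation $d/d'=d'^{-1}/d^{-1}$ would force $dd'=1$ for all distinct $d,d'\in D_0$, which is impossible as $|D_0|\ge3$. The subgroup therefore has even index, and so lies in the kernel of a real nonprincipal character $\chi$ modulo $Q$.

There are $O(Q^{1/10})$ choices for $\chi$. Since $n\equiv m\psmod{\lcm(m-1,m+1)}$, there are at most two choices for $n$ modulo $Q$. By Lemma \ref{lem:real}, the contribution of all $m\ge3$ is
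\[\ll\frac x{(\log x)^{5/2}}\sum_{m\ge3}\frac{\log m}{m^{9/5}}\ll\frac x{(\log x)^{5/2}}.\]

Now let $m=2$, so that $n-1=P$ and $n+1=3w$, and hence $w-1=(P-1)/3$. For each $p\mid n$, the power $p^{w-1}$ acts trivially on $H$. By Lemma \ref{lem:fix}(a), it also acts trivially on $U_1$. Thus $p$ is a cube modulo $P$. Write $P=N\varpi$ with $\varpi\in\Z[\zeta_3]$ primary. Cubic reciprocity gives $\psi_p(\varpi)=1$ for each $p\mid n$ with $p\ge5$.

Let $\Aa=\{\alpha\in\Z[\zeta_3]\colon N\alpha\le x\}$. Let $\Aa_\ell$ consist of those $\alpha$ for which, modulo $\ell$,
\[N\alpha\equiv0,\qquad\text{or}\qquad N\alpha\equiv-2,\qquad\text{or}\qquad N\alpha\equiv-1\ \text{ and }\ \psi_\ell(\alpha)\ne1.\]
The element $\varpi$ determines $n$ and lies in no $\Aa_\ell$ with $5\le\ell\le z$. Each residue class modulo $d$ contains $X/d^2+O(\sqrt x)$ elements of $\Aa$, where $X\asymp x$. The solutions of $N\alpha\equiv-1$ form a coset of $T_\ell$, so Lemma \ref{lem:torus} gives
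\[\ell g(\ell)=2\cdot1_{\ell\equiv1\psmod3}+1+\tfrac23+O(1/\ell).\]
By \eqref{eq:sieve}, the case $m=2$ contributes $O(x/(\log x)^{8/3})$. This proves the bound for $R_1(x)$.

\subsection*{Planar difference sets}
As $n$ is not a square, Lemmas \ref{lem:mult} and \ref{lem:fix}(c) show that every $p\mid n$ acts on $G$ with odd order. So $p$ has odd order modulo every prime factor of $v=n^2+n+1$.

If $m\ge1$, put $Q=m^2+m+1$ and choose a prime $q\mid Q$. Every $p\mid n$ is a quadratic residue modulo $q$, and $n$ lies in one of $O(Q^{1/10})$ classes modulo $Q$. Lemma \ref{lem:real}, summed over $m$ as above, gives a contribution of $O(x/(\log x)^{3/2})$.

If $m=0$, then $v$ is prime, and $(p/v)=(v/p)=1$ for every odd $p\mid n$. When $v\equiv3\psmod4$, quadratic reciprocity forces $p\equiv1\psmod4$. Lemma \ref{lem:real} with $Q=1$ then gives the same bound.

It remains to treat prime $v\equiv1\psmod4$. We fix the value of $\varepsilon=(-1)^{(v-1)/4}$, and write $v=N\varpi$ with $\varpi=a+bi\in\Z[i]$ primary. Let $p\mid n$ with $p\ge5$. Since $p$ has odd order modulo $v$, we have $(p/\varpi)_4=1$. Quartic reciprocity, applied to $(-1)^{(p-1)/2}p$, yields
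\begin{equation}\label{eq:quartic}
\psi_p(a+bi)=\varepsilon^{(p-1)/2}.
\end{equation}

To a point $(a,b,n)$ on the quadric $\mathcal V\colon a^2+b^2=n^2+n+1$ we attach the binary form
\[\mathbf q=(2n+1-2b)X_1^2+4aX_1X_2+(2n+1+2b)X_2^2,\]
which has discriminant $12$. For $\ell\ge5$, this is a bijection between $\mathcal V(\F_\ell)$ and the set of forms of discriminant $12$ over $\F_\ell$. The group $\SL_2(\F_\ell)$ acts transitively on these forms, since each represents $1$ and is therefore equivalent to $X_1^2-3X_2^2$.

There are finitely many $\SL_2(\Z)$-classes of integral forms of discriminant $12$. So it suffices to count those $n$ for which $\mathbf q=\mathbf q_0\circ\gamma$, with $\mathbf q_0$ fixed and $\gamma\in\SL_2(\Z)$.

We claim that $\gamma$ can be chosen with Euclidean norm $\|\gamma\|\ll\sqrt x$. Factor $\mathbf q_0=L_1L_2$ over $\R$. Some integral automorph of $\mathbf q_0$ multiplies $L_1$ by a constant $\eta>1$ and $L_2$ by $1/\eta$. After multiplying $\gamma$ on the left by a power of this automorph, we may assume that the coefficient vectors of $L_1\circ\gamma$ and $L_2\circ\gamma$ have comparable lengths. The product of these lengths is comparable to the largest coefficient of $\mathbf q$ in absolute value, which is $O(x)$. The claim follows because $L_1$ and $L_2$ are linearly independent.

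Let $\Aa=\{\gamma\in\SL_2(\Z)\colon\|\gamma\|\le C_0\sqrt x\}$, with $C_0$ a large constant. By the uniform lattice point count of Nevo and Sarnak \cite[Theorem 3.2]{NS10}, there are $X\asymp x$ and an absolute $\theta>0$ such that
\[\#\{\gamma\in\Aa\colon\gamma\equiv\gamma_0\psmod d\}=\frac X{|\SL_2(\Z/d\Z)|}+O(X^{1-\theta})\]
uniformly for $d\ge1$ and $\gamma_0\in\SL_2(\Z/d\Z)$. Let $\Aa_\ell$ consist of those $\gamma$ for which $\mathbf q_0\circ\gamma$ corresponds to a point $(a,b,n)\in\mathcal V(\F_\ell)$ with
\[n^2+n+1=0,\qquad\text{or}\qquad n=0\ \text{ and }\ \psi_\ell(a+bi)\ne\varepsilon^{(\ell-1)/2}.\]
By \eqref{eq:quartic} and the primality of $v$, the matrices attached to our integers $n$ lie in no $\Aa_\ell$ with $5\le\ell\le z$. Distinct $n$ give distinct matrices.

We have $\#\mathcal V(\F_\ell)=\ell^2+O(\ell)$. The first condition holds at $4\ell+O(1)$ points if $\ell\equiv1\psmod{12}$, and at $O(1)$ points otherwise. By Lemma \ref{lem:torus}, the second holds at $\ell/2+O(1)$ points. Transitivity and the Chinese remainder theorem now show that the hypotheses of \eqref{eq:sieve} hold with
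\[\ell g(\ell)=4\cdot1_{\ell\equiv1\psmod{12}}+\tfrac12+O(1/\ell).\]
Hence this case also contributes $O(x/(\log x)^{3/2})$, which proves the bound for $R_0(x)$.

\subsection*{Neo-difference sets}
Here $n-1=(m-1)P$ with $m\in\Nn_3$ and $m\le x^{1/5}+1$. We first show that $n$ rarely has two small prime factors, using a counting argument of Matthews \cite{Mat82}.

Suppose that distinct primes $p_1,p_2\le z$ divide $n$, and that they generate a subgroup of order $M$ in $\F_P^\times$. Choose $d\in D$ whose image in $H$ has order divisible by $P$. This is possible because the image of $D$ omits only one element. By Lemma \ref{lem:mult}, the cyclic group generated by $d$ contains at least $M$ elements of $D$. Its order divides $n-1$, and the quotients of distinct elements of $D$ are all different. Therefore $M(M-1)\le n-2$, and $M\le\sqrt x+1$.

By the pigeonhole principle, $P$ divides the numerator of $p_1^ip_2^j-1$ for some $(i,j)\ne(0,0)$ with $|i|,|j|\le\lceil x^{1/4}\rceil$. Each such numerator is nonzero and has $O(x^{1/4}\log x)$ prime factors. Summing over $p_1,p_2,i,j$ and $m$, we find that the number of these $n$ is
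\[\ll z^2x^{3/4}x^{1/5}\log x=x^{97/100}\log x.\]

We may thus write $n=bn'$, where $b$ is $1$ or a power of a prime not exceeding $z$, and $n'$ has no prime factor up to $z$. Only $O(zx^{9/10})$ integers $n\le x$ have $b>x^{1/10}$, so we assume that $b\le x^{1/10}$. Note that $\sum_b1/b\ll\log\log x$.

Sifting $n'$ alone, and adding the primes, the squares and the negligible sets, gives
\[\#(\Nn_3\cap(x/2,x])\ll\frac{x\log\log x}{\log x}.\]
As this holds for all large $x$, we deduce that
\begin{equation}\label{eq:recip}
\sum_{m\in\Nn_3,\ m\le x}\frac1{m-1}\ll(\log\log x)^2.
\end{equation}

Now fix $b$ and $m$, and put $Q=b(m-1)\le x^{3/10}$. The numbers $b$ and $m-1$ are coprime, and $n$ lies in a single class modulo $Q$. Moreover, $n\not\equiv0,1\psmod\ell$ for every $\ell\le z$ not dividing $Q$. By \eqref{eq:sieve}, the number of such $n$ is
\[\ll\frac x{Q(\log x)^2}\left(\frac Q{\varphi(Q)}\right)^2\ll\frac{x(\log\log x)^2}{b(m-1)(\log x)^2}.\]
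Summing over $b$, and over $m$ by means of \eqref{eq:recip}, gives the bound for $R_3(x)$. This finishes the proof of Theorem \ref{thm:main}.\qed

\end{document}
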